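\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the separability probabilities $29/64$ and $8/33$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lovas and Andai proved that the Hilbert--Schmidt separability probability of a
real or complex two-qubit state does not depend on its reduced state, and that
it equals $29/64$ in the real case. We give a short, self-contained proof. One
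Schur complement and one change of variables in the plane reduce the value
$29/64$ to two integrals of polynomials in one variable. A few more lines give
the complex value $8/33$.
\end{abstract}

\section{Statement and background}

Let $\K=\R$ or $\C$, and let $d=\dim_\R\K$. Write a self-adjoint $4\times4$
matrix over $\K$ and its partial transpose in $2\times2$ blocks:
\[
\rho=\begin{pmatrix}P&C\\ C^*&Q\end{pmatrix},\qquad
\rho^\Gamma=\begin{pmatrix}P&C^*\\ C&Q\end{pmatrix}.
\]
A (faithful) \emph{state} is a matrix $\rho>0$ of trace one, and its
\emph{reduced state} is $P+Q$. As in \cite{LA}, we call a state
\emph{separable} if $\rho^\Gamma>0$. Up to a null set this is separability on
$\C^2\otimes\C^2$, by the Peres--Horodecki criterion \cite{HHH}. For a
$2\times2$ matrix $D>0$ put
\[
\cF(D)=\{\rho>0: P+Q=D\},\qquad \cS(D)=\{\rho\in\cF(D):\rho^\Gamma>0\}.
\]
All volumes are Euclidean volumes for the Hilbert--Schmidt norm. Let $\cP_\K$
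be the fraction of the volume of all states that the separable states occupy.
With $\|\cdot\|$ the operator norm and $0<\varepsilon\le1$, define
\[
\chi_d(\varepsilon)=\Vol\{X\in\K^{2\times2}:\|X\|<1,\ \|X_\varepsilon\|<1\},
\qquad
X=\begin{pmatrix}a&b\\ c&z\end{pmatrix},\quad
X_\varepsilon=\begin{pmatrix}a&\varepsilon b\\ c/\varepsilon&z\end{pmatrix}.
\]
Finally, $\sigma(V)$ is the smaller singular value of a $2\times2$ matrix $V$
divided by the larger one.

\begin{theorem}
Let $m=5d/2+1$, so that $m=7/2$ for $\R$ and $m=6$ for $\C$.
\begin{enumerate}
\item[(a)] For every $D>0$,
\begin{equation}\label{vol}
\Vol\cS(D)=\Bigl(\frac{\det D}{2}\Bigr)^{m}\int_{-I<Y<I}\det(I-Y^2)^d\,
\chi_d\Bigl(\sigma\Bigl(\sqrt{\tfrac{I-Y}{I+Y}}\Bigr)\Bigr)\dd Y .
\end{equation}
Replacing the last factor by $\chi_d(1)$ gives $\Vol\cF(D)$. The volume of the
set of separable states is
$2^{-(d+1)/2}\int_{D>0,\,\Tr D=1}\Vol\cS(D)\dd D$, and the same formula with
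$\cF$ gives the volume of the set of all states.
\item[(b)] $\Vol\cS(D)/\Vol\cF(D)=\cP_\K$ for every $D>0$.
\item[(c)] $\cP_\R=29/64$.
\item[(d)] $\cP_\C=8/33$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
Parts (a)--(c) are the main result of Lovas and Andai
\cite[Section~3: Theorems 1, 2 and Corollaries 1, 2]{LA}. They write the
exponent $m$ as $4d-d^2/2$. Their powers of $2$ in (a) differ from ours; these
constants depend on how the Lebesgue measures are normalized, and they cancel
in every probability. Milz and Strunz \cite{MS} had conjectured (b), and also
the consequence of (a) that for $\K=\C$ the volumes are proportional to
$(1-r_D^2)^6$, where $r_D$ is the Bloch radius and $\det D=(1-r_D^2)/4$. The
values in (c) and (d) were conjectured by Slater (see \cite{S13}). We do not
discuss the regularized variant for a measure of infinite mass in
\cite[Section~4]{LA}.

The proof of (c) in \cite{LA} has two hard steps. The first computes $\chi_1$,
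a dilogarithmic function, by reducing a fourfold integral in special charts on
$\R^{2\times2}$. The second integrates $\chi_1'$ against a logarithmic kernel,
using a five-line antiderivative with dilogarithms that is left to the reader
to check. Slater \cite{S18} rederived $\chi_1$ by computer, using cylindrical
algebraic decomposition. He also found the formula
$\chi_2(\varepsilon)/\chi_2(1)=\varepsilon^2(4-\varepsilon^2)/3$, by reasoning
that he describes as not fully rigorous \cite{S19}, and showed that it leads
to $8/33$. Part (d) was proved by Huong and Khoi \cite{HK}. Zhang, Jiang and
Xie \cite{ZJX} give a detailed derivation through Duistermaat--Heckman
measures.

\paragraph{What is new.}
The statements are known. The contribution is a proof that removes both hard
steps.
\begin{itemize}
\item The conditions $\|X\|<1$ and $\|X_\varepsilon\|<1$ confine the entry $z$
to two \emph{concentric} balls. It follows, for both fields at once, that
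$\chi_d(\varepsilon)/\chi_d(1)=2\Pr(t_2<\varepsilon t_1)$ for two explicit
independent random variables (Section~\ref{balls}).
\item In the real case this probability is never evaluated. A change of
variables turns $1-\cP_\R$ into $\frac58\cdot\frac9{40}\big/\frac9{35}$, where
$\frac58$ is the mean of a beta distribution and the other two numbers are
integrals of polynomials (Section~\ref{real}).
\end{itemize}
Section~\ref{red} is the reduction of \cite{LA}, shortened by normalizing $D$
first. The proof uses no result from the cited papers and no machine
computation.

\section{Reduction to two eigenvalues: proof of (a) and (b)}\label{red}

On the affine space $P+Q=D$, of dimension $(d+2)+4d=2m$, use the coordinates
$(P,C)$. Each of them occurs in two blocks of $\rho$, so the volume element is
$2^m\dd P\dd C$. These parallel spaces are orthogonal to the matrices
$\frac12\diag(D,D)$, and $D\mapsto\frac12\diag(D,D)$ scales lengths by
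$2^{-1/2}$. The reduced states form a set of dimension $d+1$, so the last
sentence of (a) is Fubini's theorem.

For $g\in GL_2(\K)$, the map $(P,Q,C)\mapsto(gPg^*,gQg^*,gCg^*)$ is congruence
by $\diag(g,g)$. It preserves positivity and commutes with $\Gamma$, and it is
an isometry if $g$ is unitary. For $g=D^{1/2}$ it carries $\cF(I)$ onto
$\cF(D)$ and $\cS(I)$ onto $\cS(D)$. In an orthonormal eigenbasis of $D$, with
eigenvalues $\delta_1,\delta_2$, it multiplies the $(i,j)$ entries of $P$ and
$C$ by $\sqrt{\delta_i\delta_j}$. Its Jacobian is therefore
$(\det D)^{1+d/2}(\det D)^{2d}$, and
\begin{equation}\label{scale}
\Vol\cS(D)=(\det D)^m\Vol\cS(I),\qquad \Vol\cF(D)=(\det D)^m\Vol\cF(I).
\end{equation}
The ratio does not depend on $D$, and integrating over $D$ proves (b).

Now let $D=I$, so that $0<P<I$ and $Q=I-P$. By unitary invariance, the volume
of the set of admissible $C$ depends only on the eigenvalues of $P$. So take
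$P=\diag(p_1,p_2)$ with $p_1\le p_2$, put $q_i=1-p_i$, and substitute
\[
C=P^{1/2}XQ^{1/2},\qquad \dd C=(p_1q_1p_2q_2)^d\dd X .
\]
Then $\rho$ is congruent to
\[
M(X)=\begin{pmatrix}I&X\\ X^*&I\end{pmatrix},
\]
which is positive definite exactly when $\|X\|<1$. Exchanging the block rows
and the block columns of $\rho^\Gamma$ shows that it is congruent to
$M(Q^{-1/2}CP^{-1/2})$, and
\[
Q^{-1/2}CP^{-1/2}=X_\varepsilon\qquad\text{with}\qquad
\varepsilon=\sqrt{\frac{p_1q_2}{q_1p_2}}=\sigma\bigl(\sqrt{QP^{-1}}\bigr).
\]
Hence
\[
\Vol\cS(I)=2^m\int_{0<P<I}\det(PQ)^d\,\chi_d(\varepsilon)\dd P ,
\]
and $\Vol\cF(I)$ is the same integral with $\chi_d(1)$. Putting $P=(I+Y)/2$
gives $\det(PQ)^d\dd P=2^{-2m}\det(I-Y^2)^d\dd Y$. With \eqref{scale}, this
proves (a).

The traceless part of $P$ is a vector of length $(p_2-p_1)/\sqrt2$ in a space
of dimension $d+1$. Polar coordinates in that space turn $\dd P$ into a
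constant times $(p_2-p_1)^d\dd p_1\dd p_2$. Thus
\begin{equation}\label{prob}
\cP_\K=\frac{\displaystyle\iint\frac{\chi_d(\varepsilon)}{\chi_d(1)}\,
(p_2-p_1)^d(p_1q_1p_2q_2)^d\dd p_1\dd p_2}
{\displaystyle\iint(p_2-p_1)^d(p_1q_1p_2q_2)^d\dd p_1\dd p_2},
\end{equation}
with both integrals over $0<p_1<p_2<1$.

\section{Two concentric balls}\label{balls}

\begin{lemma}
Let $t_1,t_2$ be independent random variables in $(0,1)$, each with density
proportional to $t^{d-1}(1-t^2)^{d/2}$. Then, for $0<\varepsilon\le1$,
\[
\chi_d(\varepsilon)/\chi_d(1)=2\Pr(t_2<\varepsilon t_1).
\]
\end{lemma}

\begin{proof}
Rows and columns $1,3$ of $M(X)$ form the block
$\left(\begin{smallmatrix}1&a\\ \bar a&1\end{smallmatrix}\right)$, which is
positive definite exactly when $h=1-|a|^2>0$. Assume this, and write
$b=\sqrt h\,\beta$ and $c=\sqrt h\,\gamma$. The Schur complement of the block
is
\[
\begin{pmatrix}1&z\\ \bar z&1\end{pmatrix}
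-\frac1h\begin{pmatrix}0&c\\ \bar b&0\end{pmatrix}
\begin{pmatrix}1&-a\\ -\bar a&1\end{pmatrix}
\begin{pmatrix}0&b\\ \bar c&0\end{pmatrix}
=\begin{pmatrix}1-|\gamma|^2&z+\bar a\beta\gamma\\[2pt]
\overline{z+\bar a\beta\gamma}&1-|\beta|^2\end{pmatrix}.
\]
So, with $x_+=\max(x,0)$,
\[
\|X\|<1\iff|z+\bar a\beta\gamma|<R(\beta,\gamma),\qquad
R(\beta,\gamma):=\sqrt{(1-|\beta|^2)_+\,(1-|\gamma|^2)_+}.
\]
Passing from $X$ to $X_\varepsilon$ replaces $(\beta,\gamma)$ by
$(\varepsilon\beta,\gamma/\varepsilon)$. This does not move the centre
$-\bar a\beta\gamma$, so the two conditions together confine $z$ to the
smaller of two concentric balls in $\K$. Integrating over $z$ and $a$ gives
\begin{equation}\label{min}
\chi_d(\varepsilon)=\kappa\int_{\K^2}
\min\{R(\beta,\gamma),\,R(\varepsilon\beta,\gamma/\varepsilon)\}^d
\dd\beta\dd\gamma ,
\end{equation}
where $\kappa$ is $\int_{|a|<1}h^d\dd a$ times the volume of the unit ball of
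$\K$.

The involution $(\beta,\gamma)\mapsto(\gamma/\varepsilon,\varepsilon\beta)$
preserves volume. It exchanges the two radii, since $R$ is symmetric, and it
exchanges the regions $|\gamma|<\varepsilon|\beta|$ and
$|\gamma|>\varepsilon|\beta|$. These regions therefore contribute equally to
\eqref{min}. In the first region the minimum is $R(\beta,\gamma)$. This is
clear if $R(\beta,\gamma)=0$. Otherwise $|\varepsilon\beta|$ and
$|\gamma/\varepsilon|$ are at most $|\beta|<1$, and
\[
R(\varepsilon\beta,\gamma/\varepsilon)^2-R(\beta,\gamma)^2
=(1-\varepsilon^2)\bigl(|\beta|^2-|\gamma/\varepsilon|^2\bigr)\ge0 .
\]
Hence $\chi_d(\varepsilon)=2\kappa\int_{|\gamma|<\varepsilon|\beta|}R^d$,
while $\chi_d(1)=\kappa\int_{\K^2}R^d$. Under the probability density
proportional to $R^d$, the variables $t_1=|\beta|$ and $t_2=|\gamma|$ are
independent and have the stated law.
\end{proof}

The ingredients of this proof have precedents. The ball of admissible $z$ is
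the scalar case of the contraction completion problem \cite{DKW}, and
$\beta,\gamma$ are partial correlations, as in \cite{Joe}. Halving by the
symmetry $\Gamma$ appears in \cite{SBZ}; see also \cite{SD}. Slater \cite{S18}
noticed that his formulas could be obtained from matrices with an additional
pair of zero entries. Correspondingly, $a$ enters \eqref{min} only through the
constant $\kappa$.

\section{The real case: proof of (c)}\label{real}

Let $p,t\in(0,1)$ be independent, with densities $6p(1-p)$ and
$\frac4\pi\sqrt{1-t^2}$. Put $q=1-p$, and define $r,u\in(0,1)$ by
\[
q=r(1-u^2),\qquad pt^2=ru^2,\qquad\text{so that}\quad p(1-t^2)=1-r .
\]
With $x=pt^2$, each of the pairs $(p,t)$ and $(r,u)$ in $(0,1)^2$ parametrizes
the triangle $\{q,x>0,\ q+x<1\}$ bijectively, and
$\dd q\dd x=2pt\dd p\dd t=2ru\dd r\dd u$. Therefore
\[
pq\sqrt{1-t^2}\dd p\dd t
=q\sqrt{\frac{p(1-t^2)}{pt^2}}\;ru\dd r\dd u
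=r^{3/2}(1-r)^{1/2}\,(1-u^2)\dd r\dd u .
\]
So $r$ and $u$ are independent. The variable $r$ has the
$\mathrm{Beta}(\frac52,\frac32)$ law, with mean $\frac58$, and $u$ has density
$\frac32(1-u^2)$.

Take two independent copies of these variables, indexed by $1$ and $2$. Since
$\varepsilon^2=p_1q_2/(q_1p_2)$ and $pt^2/q=u^2/(1-u^2)$, we have
$t_2<\varepsilon t_1$ exactly when $u_2<u_1$. For $p_1<p_2$, the Lemma thus
says that
\[
1-\chi_1(\varepsilon)/\chi_1(1)=\E\bigl[\sgn(u_2-u_1)\mid p_1,p_2\bigr].
\]
Insert this in \eqref{prob}. Both $(p_2-p_1)\sgn(u_2-u_1)$ and $|p_2-p_1|$ are
symmetric in the two indices, so the restriction $p_1<p_2$ can be dropped:
\begin{equation}\label{gini}
1-\cP_\R=\frac{\E\bigl[(p_2-p_1)\sgn(u_2-u_1)\bigr]}{\E|p_2-p_1|}
=\frac58\cdot\frac{\E|u_2^2-u_1^2|}{\E|p_2-p_1|}.
\end{equation}
For the second equality, write $p_2-p_1=r_1(1-u_1^2)-r_2(1-u_2^2)$ and average
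over $r_1$ and $r_2$.

If $\xi_1,\xi_2$ are independent with the same continuous distribution
function $F$, then a point $s$ lies between them with probability
$2F(s)(1-F(s))$. Hence $\E|\xi_2-\xi_1|=2\int(F-F^2)\dd s$. The distribution
functions of $p$ and $u$ are $3p^2-2p^3$ and $(3u-u^3)/2$, so
\begin{align*}
\E|p_2-p_1|&=2\int_0^1\Bigl[(3p^2-2p^3)-(3p^2-2p^3)^2\Bigr]\dd p
 =2\Bigl(\frac12-\frac{13}{35}\Bigr)=\frac9{35},\\
\E|u_2^2-u_1^2|&=2\int_0^1\Bigl[\frac{3u-u^3}2-\frac{(3u-u^3)^2}4\Bigr]2u\dd u
 =4\Bigl(\frac25-\frac{11}{32}\Bigr)=\frac9{40}.
\end{align*}
By \eqref{gini}, $1-\cP_\R=\frac58\cdot\frac{35}{40}=\frac{35}{64}$. That is,
$\cP_\R=\frac{29}{64}$. \qed

\section{The complex case: proof of (d)}

For $d=2$, the variable $s=t_i^2$ has density $2(1-s)$ and distribution
function $2s-s^2$. The Lemma gives Slater's formula
\[
\frac{\chi_2(\varepsilon)}{\chi_2(1)}
=4\int_0^1(1-s)(2\varepsilon^2s-\varepsilon^4s^2)\dd s
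=\frac{4\varepsilon^2-\varepsilon^4}{3}.
\]
In \eqref{prob} put $x=p_1$, $y=q_2$ and $v=p_2-p_1=1-x-y$. Then
$q_1p_2=xy+v$ and $\varepsilon^2=xy/(xy+v)$. The integrands of the numerator
and the denominator become
\[
(xy)^4v^2+\tfrac43(xy)^3v^3\qquad\text{and}\qquad
(xy)^4v^2+2(xy)^3v^3+(xy)^2v^4 .
\]
Dirichlet's integral over the triangle $x,y,v>0$ gives
\[
J_k:=\iint(xy)^kv^{6-k}\dd x\dd y=\frac{(k!)^2\,(6-k)!}{(k+8)!},
\qquad\text{so}\qquad J_4:J_3:J_2=4:9:44 .
\]
Therefore $\cP_\C=\dfrac{4+12}{4+18+44}=\dfrac8{33}$. \qed

\end{document}
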